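# Ordinary Places and the Mumford–Tate Conjecture for Hyper-Kähler Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Ito and Zou that a hyper-Kähler variety over a finitely generated field of characteristic zero has semisimple $\ell$-adic cohomology and satisfies the Mumford–Tate conjecture in all degrees. At a place that is ordinary in degree two, Mazur's inequality forces the operator recording the Frobenius slopes into the Looijenga–Lunts–Verbitsky algebra. This observation replaces Pink's theory of weak Hodge cocharacters and the study of Levi subgroups in the existing proof. It also shows that, over a suitable number field, the Newton and Hodge polygons agree in all degrees at a set of places of density one.

## 1. Introduction

### 1.1. The Mumford–Tate conjecture in all degrees

The cohomology of a smooth projective variety carries a Hodge structure and a Galois action, and the Mumford–Tate conjecture says that they define the same connected algebraic group. To state it, let $X$ be such a variety over a finitely generated extension $F$ of $\mathbb Q$, with a chosen embedding $\overline F\hookrightarrow\mathbb C$. Denote by $\mathrm G_{\ell,i}(X)$ the Zariski closure of the image of $G_F$ in $\mathrm{GL}(H^i_{\text{ét}}(X_{\overline F},\mathbb Q_\ell))$, and by $\mathrm{MT}_i(X_{\mathbb C})$ the Mumford–Tate group of $H^i_B(X_{\mathbb C},\mathbb Q)$. We drop the index $i$ for total cohomology. The conjecture in degree $i$ is the equality
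$$\mathrm G_{\ell,i}(X)^\circ=\mathrm{MT}_i(X_{\mathbb C})_{\mathbb Q_\ell}.$$

Suppose that $X$ is *hyper-Kähler*: it is geometrically simply connected, and $H^0(X,\Omega^2_{X/F})$ is spanned by a symplectic form. The conjecture is due to Tankeev [Tan] for K3 surfaces, and to André [And] in degree two when $b_2\ge4$. The known deformation types were treated in [Flo, Sol, FFZ]. Tang and Zou [TZ] proved the general case up to semisimplification, and Ito and Zou [IZ] then proved semisimplicity. We give a simpler proof of the combined result.

**Theorem A** (Theorem 4.3). *Let $X$ be a hyper-Kähler variety over a finitely generated extension $F$ of $\mathbb Q$. For all $i$ and all primes $\ell$, the action of $G_F$ on $H^i_{\text{ét}}(X_{\overline F},\mathbb Q_\ell)$ is semisimple, and $\mathrm G_{\ell,i}(X)^\circ=\mathrm{MT}_i(X_{\mathbb C})_{\mathbb Q_\ell}$.*

As in the earlier work, the problem is to pass from André's theorem in degree two to total cohomology. Looijenga–Lunts–Verbitsky (LLV) theory provides a reductive group $R$ that contains $\mathrm{MT}(X_{\mathbb C})$ and acts on $H^2$ with finite kernel. The difficulty is therefore the inclusion
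$$\mathrm G_\ell(X)^\circ\subset R_{\mathbb Q_\ell}.\tag{1.1}$$

The proof in [TZ] applies Pink's theorem on generation by weak Hodge cocharacters [Pin] to a weighted direct sum of cohomology groups. A rigidity argument then determines the Levi subgroups over number fields, and hence the rank of $\mathrm G_\ell(X)$. Over finitely generated fields, the Levi subgroup is identified using a family with maximal monodromy, with a separate descent when $b_2=3$. The unipotent radical turns out to be a direct factor, and [IZ] shows that such a factor is trivial.

We prove (1.1) directly. After specializing to a number field, the argument has three steps.

1. The Frobenius elements whose trace on $H^2$ is prime to the residue characteristic are Zariski dense.
2. For such an element, Mazur's inequality and a sum of squares show that the slope operator lies in $\operatorname{Lie}R$.
3. The eigenvalues of these elements on $R$-invariant tensors are then roots of unity, by Kronecker's theorem. It follows that the Galois group fixes those tensors.

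Pink's theorem, Levi subgroups, rank comparisons and families with maximal monodromy are not needed. The proof of (1.1) is the same for every $b_2$, and it does not use André's theorem, which enters only in the final comparison. No result of [TZ] or [IZ] is assumed.

Several of the ideas are borrowed. Step 1 adapts the argument used by Ogus [Ogu] for abelian surfaces, and by Joshi–Rajan [JR] and Bogomolov–Zarhin [BZ] for K3 surfaces. Controlling a monodromy group through valuations of Frobenius eigenvalues goes back to Serre's Frobenius tori and is central in [Pin]. Lemma 2.3 is a variant, for slope operators, of the trace rigidity that Tang and Zou use for weak Hodge cocharacters. The combination of Sen's theorem and class field theory in Lemma 3.1 is that of [IZ, Lemma 2.1]. Our contribution is the use of ordinary places to connect these ideas (Proposition 3.3) and the resulting direct proof of (1.1).

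### 1.2. Ordinary reduction

Step 2 computes all the Frobenius slopes, so it also extends the theorem of [JR, BZ] to higher dimensions.

**Theorem B** (Corollary 4.4). *Let $X$ be a hyper-Kähler variety over a number field. After a finite extension of that field, there is a density-one set of places of good reduction at which the Newton and Hodge polygons coincide in every degree.*

### Outline

Section 2 recalls the LLV algebra and proves a criterion for an operator to belong to it. Section 3 verifies the criterion at ordinary places. Section 4 deduces (1.1) and the two theorems.

### Notation and conventions

Throughout, $X/F$ is as in Theorem A. We fix a prime $\ell$ and an embedding $\mathbb Q_\ell\hookrightarrow\mathbb C$, and we take $\overline{\mathbb Q}$ inside $\mathbb C$.

Put $H=\bigoplus_iH^i=H_B^\bullet(X_{\mathbb C},\mathbb Q)$, and identify $H_\ell=H\otimes\mathbb Q_\ell$ with the étale cohomology algebra. We write $b=b_2(X)$. The Hodge numbers of $H^2$ are $1,b-2,1$, and $b\ge3$ because $X$ is projective. Define $\delta\in\operatorname{End}(H)$ and $\theta\in\operatorname{End}(H_{\mathbb C})$ by
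$$\delta|_{H^i}=i,\qquad\theta|_{H^{a,i-a}}=a-\tfrac i2.$$
Both $\mathrm{GL}(H_\ell)$ and its Lie algebra act in the usual way on
$$T^{m,n}=H_\ell^{\otimes m}\otimes(H_\ell^\vee)^{\otimes n}.$$

## 2. The LLV group of a hyper-Kähler variety

### 2.1. Review of the LLV algebra

For $x\in H^2$, let $L_x$ be cup product with $x$. The classes with the hard Lefschetz property form a nonempty Zariski open subset $\mathcal U$ of the affine space $H^2$. For a point $x$ of $\mathcal U$ over any field of characteristic zero, there is a unique operator $\Lambda_x$ of degree $-2$ such that
$$[L_x,\Lambda_x]=\delta-\dim X.\tag{2.1}$$
The *LLV algebra* $\mathfrak g\subset\operatorname{End}(H)$ is the Lie algebra generated by the $L_x$ for $x\in H^2$ and the $\Lambda_x$ for $x\in\mathcal U(\mathbb Q)$. Let $\mathfrak g_0$ be its degree-preserving part, and put $\mathfrak s=[\mathfrak g_0,\mathfrak g_0]$. Let $q$ be the Beauville–Bogomolov form on $H^2$. It is nondegenerate, and positive on ample classes.

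**Theorem 2.1** ([Ver], [LL, §4]). *Restriction to $H^2$ is an isomorphism $\mathfrak s\simeq\mathfrak{so}(H^2,q)$, and $\theta\in\mathfrak s_{\mathbb C}$.*

See also [Flo] for this formulation over $\mathbb Q$. Since $b\ge3$, the algebra $\mathfrak s$ is semisimple and $H^2_{\mathbb C}$ is an irreducible $\mathfrak s_{\mathbb C}$-module.

Let $S\subset\mathrm{GL}(H)$ be the connected semisimple group with Lie algebra $\mathfrak s$. Let $R$ be the product of $S$ and the one-dimensional torus acting by $z^i$ on $H^i$. Then $R$ is a connected reductive $\mathbb Q$-group, and its Lie algebra
$$\mathfrak r=\mathfrak s\oplus\mathbb Q\delta$$
acts faithfully on $H^2$. The following facts are well known; compare [Flo, FFZ].

**Lemma 2.2.**

1. *We have $\mathrm{MT}(X_{\mathbb C})\subset R$.*
2. *Every automorphism of the graded algebra $H_\ell$ normalizes $\mathfrak s_{\mathbb Q_\ell}$ and $R_{\mathbb Q_\ell}$.*

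*Proof.* (1) The Hodge cocharacter has differential $\theta+\delta/2\in\mathfrak r_{\mathbb C}$, so it factors through $R_{\mathbb C}$. The Mumford–Tate group is the smallest $\mathbb Q$-group with this property.

(2) Cramer's rule applied to (2.1) shows that $x\mapsto\Lambda_x$ is a morphism on $\mathcal U$ defined over $\mathbb Q$. As $\mathcal U(\mathbb Q)$ is Zariski dense, $\Lambda_x\in\mathfrak g_{\mathbb Q_\ell}$ for all $x\in\mathcal U(\mathbb Q_\ell)$. A graded automorphism $g$ conjugates $L_x$ to $L_{gx}$, and therefore $\Lambda_x$ to $\Lambda_{gx}$ by uniqueness. Thus $g$ normalizes $\mathfrak g_{\mathbb Q_\ell}$. Since it commutes with $\delta$, it also normalizes $\mathfrak s_{\mathbb Q_\ell}$ and $\mathfrak r_{\mathbb Q_\ell}$, and hence the connected group $R_{\mathbb Q_\ell}$. ∎

### 2.2. A trace criterion

**Lemma 2.3.** *Let $\nu\in\operatorname{End}(H_{\mathbb C})$ be degree-preserving and diagonalizable with real eigenvalues. Suppose that*

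1. *$[\nu,\mathfrak s_{\mathbb C}]\subset\mathfrak s_{\mathbb C}$;*
2. *the eigenvalues of $\nu$ on $H^2_{\mathbb C}$ are $1,-1,0,\dots,0$;*
3. *$\operatorname{tr}(\nu^2)\le\operatorname{tr}(\theta^2)$, where the traces are taken on $H_{\mathbb C}$.*

*Then $\nu$ is conjugate to $\theta$ under $S(\mathbb C)$. In particular, $\nu\in\mathfrak s_{\mathbb C}$.*

*Proof.* Every derivation of a semisimple Lie algebra is inner. By (1), we can therefore write
$$\nu=A+B,\qquad A\in\mathfrak s_{\mathbb C},\quad[B,\mathfrak s_{\mathbb C}]=0.$$
By Schur's lemma, $B$ is a scalar on $H^2_{\mathbb C}$. This scalar is zero, because $\nu$ and $A$ both have trace zero there.

Thus $A$ and $\theta$ both act on $H^2_{\mathbb C}$ as diagonalizable elements of $\mathfrak{so}(H^2_{\mathbb C},q)$ with eigenvalues $1,-1,0,\dots,0$. Each has an eigenbasis consisting of a hyperbolic pair, with eigenvalues $1$ and $-1$, and an orthonormal basis of its orthogonal complement. The linear map matching the two bases is an isometry. Since $b\ge3$, we can give it determinant one by changing the sign of one orthonormal vector if necessary. It then lifts to some $g\in S(\mathbb C)$. The elements $A$ and $g\theta g^{-1}$ of $\mathfrak s_{\mathbb C}$ agree on $H^2_{\mathbb C}$, so
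$$A=g\theta g^{-1}.$$

The commuting operators $\nu$ and $A$ are now both diagonalizable with real eigenvalues, and so is their difference $B$. For $x,y\in\mathfrak s_{\mathbb C}$ we have $\operatorname{tr}([x,y]B)=\operatorname{tr}(x[y,B])=0$. Commutators span $\mathfrak s_{\mathbb C}$, so $\operatorname{tr}(AB)=0$. Hence
$$\operatorname{tr}(\nu^2)=\operatorname{tr}(A^2)+\operatorname{tr}(B^2)=\operatorname{tr}(\theta^2)+\operatorname{tr}(B^2).$$
By (3), $\operatorname{tr}(B^2)\le0$, which forces $B=0$. ∎

## 3. Frobenius elements at ordinary places

### 3.1. Review of Galois representations over number fields

A finite extension of $F$ does not change $\mathrm G_\ell(X)^\circ$. It does not affect semisimplicity either, since the coefficients have characteristic zero. We therefore assume from now on that
$$G:=\mathrm G_\ell(X)$$
is connected, and hence irreducible.

Spread $X$ out to a smooth projective family over a smooth integral $\mathbb Q$-variety $Z$ with function field $F$. Serre's form of Hilbert irreducibility [Se1, §10.6] says that, for any continuous $\ell$-adic representation of $\pi_1(Z)$, the Galois group of some closed point has the same image as $\pi_1(Z)$. Applying this to $H_\ell$ gives a fiber $Y$ over a number field $E$ and an isomorphism of graded algebras
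$$H^\bullet_{\text{ét}}(Y_{\overline E},\mathbb Q_\ell)\simeq H_\ell$$
under which $G_E$ and $G_F$ have the same image. The varieties $X$ and $Y$ have the same Hodge numbers. If $F$ is a number field, we take $E=F$ and $Y=X$.

Call a finite place $v$ of $E$ *good* if $E_v=\mathbb Q_p$ with $p\ne\ell$, and $Y_{E_v}$ has a smooth projective model over $\mathbb Z_p$ with torsion-free Hodge cohomology. All but finitely many places of degree one are good, so good places have density one. For such a place, $\phi_v\in G(\mathbb Q_\ell)$ denotes any geometric Frobenius element.

We use three classical facts.

**(W)** *Weil bounds* [De1]. For good $v$, the characteristic polynomial of $\phi_v$ on $H^i_\ell$ has integer coefficients, and all its complex roots have absolute value $p^{i/2}$. In particular, if $\alpha$ is a root, then so is $\bar\alpha=p^i/\alpha$, and $\alpha$ is a unit at every finite place not above $p$.

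**(M)** *The Newton polygon lies on or above the Hodge polygon* ([Maz], together with [KM]). Let $v$ be good, and let $w$ be a valuation of $\overline{\mathbb Q}$ with $w(p)=1$. Let $s_1\le\dots\le s_d$ be the valuations of the eigenvalues of $\phi_v$ on $H^i_\ell$. Let $h_1\le\dots\le h_d$ be the list in which $a$ occurs $h^{a,i-a}$ times. Then
$$D_k:=\sum_{j\le k}(s_j-h_j)\ge0\quad\text{for all }k,\qquad D_d=0.$$

**(HT)** *Hodge–Tate theory* [Fal, Sen]. At every place of $E$ above $\ell$, the representation $H^i_\ell$ is Hodge–Tate, and the weight $a$ has multiplicity $h^{a,i-a}$. Hence all subquotients of the $T^{m,n}$ are Hodge–Tate. On a Hodge–Tate representation with all weights zero, inertia acts through a finite group.

### 3.2. Density of ordinary places

The following lemma will be used twice.

**Lemma 3.1.** *Let $V$ be a subquotient of the $G$-representation $T^{m,n}$. If its character takes finitely many values on a Zariski dense subset of $G(\mathbb Q_\ell)$, then $G$ acts trivially on $V$.*

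*Proof.* Since $G$ is irreducible, the character is constant, equal to $\dim V$. So $V$ has trivial semisimplification. Its Hodge–Tate weights are then zero, and by (HT) the inertia groups above $\ell$ act on it through finite groups.

Suppose that $V\ne V^{G_E}$. Choose $x\notin V^{G_E}$ whose class in $V/V^{G_E}$ is invariant. Then
$$c\colon G_E\longrightarrow V^{G_E},\qquad g\longmapsto gx-x,$$
is a nonzero continuous homomorphism. Its image is a torsion-free abelian pro-$\ell$ group.

Every inertia group has finite image under $c$. We have just seen this above $\ell$. At a place $v$ of residue characteristic $p\ne\ell$, local class field theory makes that image a quotient of $\mathcal O_{E_v}^\times$, which has an open pro-$p$ subgroup. By torsion-freeness, $c$ is unramified at all finite places. It therefore factors through the finite narrow class group of $E$ and must vanish, a contradiction. Thus $G_E$ acts trivially, and so does $G$. ∎

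Call a good place $v$ *ordinary* if $p$ does not divide the integer $a_v=\operatorname{tr}(\phi_v\mid H^2_\ell)$.

**Lemma 3.2.** *The Frobenius elements at ordinary places are Zariski dense in $G$.*

*Proof.* An ample class spans a copy of $\mathbb Q_\ell(-1)$ in $H^2_\ell$, so $H^2_\ell(1)$ is a subquotient of $T^{1,1}$. It is a nontrivial representation, because $h^{2,0}=1$ gives it a nonzero Hodge–Tate weight. Let $t$ be its character. By Lemma 3.1, the Zariski open set
$$U=\{g\in G: t(g)\notin\{-b,-b+1,\dots,b\}\}$$
is nonempty.

The Frobenius elements at good places are Zariski dense by Chebotarev's theorem. As $G$ is irreducible, those lying in $U$ are still dense. By (W), the rational number $t(\phi_v)=a_v/p$ has absolute value at most $b$. If $\phi_v\in U$, it is therefore not an integer, so $v$ is ordinary. ∎

### 3.3. Slope operators

Let $v$ be good, and let $w$ be a valuation of $\overline{\mathbb Q}$ with $w(p)=1$. Consider the homomorphism
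$$\lambda\colon\overline{\mathbb Q}^\times\longrightarrow\mathbb R,\qquad\lambda(\alpha)=w(\alpha)-\log_p|\alpha|.$$
The *slope operator* $\nu_{v,w}\in\operatorname{End}(H_{\mathbb C})$ acts as $\lambda(\alpha)$ on the generalized $\alpha$-eigenspace of $\phi_v$. It is degree-preserving and diagonalizable. In the notation of (M), its eigenvalues on $H^i_{\mathbb C}$ are the real numbers $s_j-i/2$.

Since $\lambda$ is a homomorphism, the same description holds on tensors:
$$\nu_{v,w}\text{ acts as }\lambda(\beta)\text{ on the generalized }\beta\text{-eigenspace of }\phi_v\text{ in }T^{m,n}_{\mathbb C}.\tag{3.1}$$

**Proposition 3.3.** *If $v$ is ordinary, then for every $w$ the operator $\nu_{v,w}$ lies in $\mathfrak s_{\mathbb C}$ and is conjugate to $\theta$ under $S(\mathbb C)$.*

*Proof.* We check the three conditions of Lemma 2.3 for $\nu=\nu_{v,w}$.

By (3.1), $\nu$ preserves every $\phi_v$-stable subspace of $T^{1,1}_{\mathbb C}=\operatorname{End}(H_{\mathbb C})$. Lemma 2.2(2) shows that $\mathfrak s_{\mathbb C}$ is such a subspace. This is condition (1).

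In each degree $i$, summation by parts and (M) give
$$\begin{aligned}
\operatorname{tr}(\nu^2\mid H^i_{\mathbb C})-\operatorname{tr}(\theta^2\mid H^i_{\mathbb C})
&=\sum_{j=1}^d(s_j-h_j)(s_j+h_j-i)\\
&=\sum_{k=1}^{d-1}D_k\,(s_k+h_k-s_{k+1}-h_{k+1})\le0.
\end{aligned}\tag{3.2}$$
Summing over $i$ gives condition (3).

Finally, the eigenvalues of $\phi_v$ on $H^2_\ell$ are algebraic integers whose sum is prime to $p$. One of them, say $\alpha$, therefore has $w(\alpha)=0$. The eigenvalue $\bar\alpha=p^2/\alpha$ then has $w(\bar\alpha)=2$. So $-1$ and $1$ are eigenvalues of $\nu$ on $H^2_{\mathbb C}$. By (3.2) we have $\operatorname{tr}(\nu^2\mid H^2_{\mathbb C})\le2$, so all the remaining eigenvalues vanish. This is condition (2). ∎

## 4. The Mumford–Tate conjecture for hyper-Kähler varieties

### 4.1. The monodromy group lies in the LLV group

**Theorem 4.1.** *We have $G\subset R_{\mathbb Q_\ell}$.*

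*Proof.* A reductive subgroup of $\mathrm{GL}(H_\ell)$ is the pointwise stabilizer of its invariants in the spaces $T^{m,n}$ [De2, Proposition 3.1]. It thus suffices to show that $G$ acts trivially on each
$$V=(T^{m,n})^{R_{\mathbb Q_\ell}}.$$
By Lemma 2.2(2), this space is Galois stable, hence $G$-stable.

Let $v$ be ordinary, and let $\beta$ be an eigenvalue of $\phi_v$ on $V$. Since $\delta\in\mathfrak r$ kills $V$, this space lies in the degree-zero part of $T^{m,n}$. By (W), $\beta$ is an algebraic number, all its conjugates have absolute value one, and it is a unit at all finite places not above $p$.

For every $w$ above $p$, Proposition 3.3 shows that $\nu_{v,w}$ kills $V_{\mathbb C}$. By (3.1), we obtain $w(\beta)=\lambda(\beta)=0$. Hence $\beta$ is an algebraic integer, and by Kronecker's theorem it is a root of unity.

Only finitely many roots of unity have degree at most $\dim V$ over $\mathbb Q_\ell$. The character of $V$ therefore takes finitely many values on the Frobenius elements at ordinary places. These elements are Zariski dense by Lemma 3.2, so $G$ acts trivially on $V$ by Lemma 3.1. ∎

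### 4.2. Comparison with the Mumford–Tate group and semisimplicity

We now use the degree-two case.

**Theorem 4.2** (André [And, Theorem 1.6.1]). *If $b\ge4$, then $\mathrm G_{\ell,2}(X)^\circ=\mathrm{MT}_2(X_{\mathbb C})_{\mathbb Q_\ell}$.*

**Theorem 4.3.** *We have $\mathrm G_\ell(X)^\circ=\mathrm{MT}(X_{\mathbb C})_{\mathbb Q_\ell}$. For every $i$, the $G_F$-representation $H^i_\ell$ is semisimple and $\mathrm G_{\ell,i}(X)^\circ=\mathrm{MT}_i(X_{\mathbb C})_{\mathbb Q_\ell}$.*

*Proof.* Put $M=\mathrm{MT}(X_{\mathbb C})_{\mathbb Q_\ell}$. The groups $G$ and $M$ are connected, so for the first assertion it suffices to compare their Lie algebras. Both lie in $\mathfrak r_{\mathbb Q_\ell}$, by Theorem 4.1 and Lemma 2.2(1).

If $b\ge4$, the two Lie algebras have the same image in $\operatorname{End}(H^2_\ell)$ by Theorem 4.2. As $\mathfrak r$ acts faithfully on $H^2$, they are equal.

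If $b=3$, let $\eta\in H^2$ be the class of an ample line bundle on $X$. Both groups preserve the line spanned by $\eta$. Since $q(\eta)\ne0$, the stabilizer of this line in $\mathfrak r$ is $\mathfrak{so}(\eta^\perp)\oplus\mathbb Q\delta$, which has dimension two. It is therefore enough to show that both groups have dimension at least two.

- The algebra $\operatorname{Lie}M_{\mathbb C}$ contains the linearly independent operators $\delta$ and $\theta$.
- For $G$, take an ordinary place $v$ and the eigenvalues $\alpha,\bar\alpha$ from the proof of Proposition 3.3. They are multiplicatively independent, because $w(\alpha)=0$, $w(\bar\alpha)=2$ and $|\alpha|=p$. Acting on the two eigenlines, the Zariski closure of $\langle\phi_v\rangle$ in $G_{\mathbb C}$ thus surjects onto $\mathbb G_m^2$.

Hence $G=M$ in all cases. Projecting to $\mathrm{GL}(H^i_\ell)$ gives the equality in degree $i$. The Mumford–Tate group of a polarizable Hodge structure is reductive, so $H^i_\ell$ is a semisimple $G$-module. As the Galois image is Zariski dense in $G$, it is also a semisimple $G_F$-module. ∎

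### 4.3. Ordinary reduction in all degrees

**Corollary 4.4.** *Suppose that $F$ is a number field and that $\mathrm G_\ell(X)$ is connected. Then the ordinary places have density one. At each of them, the Newton and Hodge polygons coincide in every degree.*

*Proof.* Since $S$ preserves degrees, Proposition 3.3 shows that $\nu_{v,w}$ and $\theta$ have the same eigenvalues on each $H^i_{\mathbb C}$. That is, $s_j=h_j$ for all $j$.

For the density, recall that a proper, conjugation-stable, Zariski closed subset of a connected algebraic monodromy group contains the Frobenius elements only of a set of places of density zero [Se2, §§5.2 and 6.2]. Apply this to $G\setminus U$, with $U$ as in the proof of Lemma 3.2. ∎
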